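# Direction of the amorphization-induced topological transition in bidimensional Bi–Sb and other Slater–Koster insulators

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of buckled Bi$_x$Sb$_{1-x}$ monolayers indicate that random atomic displacements lower the spin-orbit coupling needed for a quantum spin Hall state. The same has been conjectured for all Slater–Koster topological insulators. We settle both questions at weak disorder. The main tool is a variational bound on the disorder self-energy, valid although the propagator at the transition is indefinite. For the Bi parameters we prove that every law of independent, bounded, centred displacements lowers the critical coupling. For the law used in the simulations, of amplitude $\sigma$, the decrease is at least $3.2\,\sigma^2$ eV. The sign is the same throughout an open class of $sp^3$ models whenever the hoppings decay fast enough. The general conjecture is false: in a square-lattice model the critical coupling increases for every decay length. These statements concern the gap and $\mathbb Z_2$ invariant of individual samples, with sizes up to a stretched exponential in $1/\sigma$.

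## I. Introduction

Disorder can create topological phases as well as destroy them. The standard example is the topological Anderson insulator [1], in which a random potential changes the sign of a Dirac mass through the Born self-energy [2]. The outcome depends on the disorder, and random bonds need not act like a random potential [3]. Bal and Dang [4] and Bal [5] have justified the Born picture for continuum operators by homogenization. Reference [5] also shows that, for an indefinite operator, any Hermitian matrix can occur as the Born correction. Its sign must therefore come from the structure of the model.

For atomic displacements the sign is especially hard to predict. The change of the average hopping competes with second-order scattering, as the Debye–Waller and Fan terms do in the theory of thermal gap shifts [6,7]. Numerical work has found an amorphization-induced topological phase in stanane [8], and transitions in both directions in an amorphous Bernevig–Hughes–Zhang model with extended hoppings [9]. A transition driven by Stone–Wales defects has been explained through a numerically evaluated self-energy [10].

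The closest work to ours is that of Uría-Álvarez and Palacios [11]. They studied an $sp^3$ Slater–Koster (SK) model of amorphous Bi$_x$Sb$_{1-x}$, in which the spin-orbit coupling (SOC) plays the role of the concentration. A neural network trained on entanglement spectra showed the critical SOC falling with disorder. They conjectured that such trivial-to-topological transitions occur in all topological insulators with an SK description.

Here we prove that the transition occurs in their model, bound the shift of the critical SOC, and extend the result to a class of models. We also give a counterexample to the general conjecture. The new ingredient is the variational bound of Proposition 2. We know of no earlier proof of the direction of the transition for a material SK parametrization. No simulations are used.

## II. Methodology

We use the model of Ref. [11], with lengths in units of the bond length $r_0$. Each atom has the on-site matrix

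$$h=\mathrm{diag}(\varepsilon_s,\varepsilon_p,\varepsilon_p,\varepsilon_p)+\lambda\Lambda,\qquad \Lambda=\tfrac13\,\mathbf l\cdot\boldsymbol\tau .$$

Here $\mathbf l$ is the orbital angular momentum and $\boldsymbol\tau$ are the spin Pauli matrices, so $\lambda$ is normalized as in Ref. [12]. The hopping along a bond $\mathbf r=r\mathbf n$ is

$$T(\mathbf r)=e^{-\kappa(r-1)}\begin{pmatrix}V_{ss}&V_{sp}\mathbf n^T\\-V_{sp}\mathbf n&V_\pi+(V_\sigma-V_\pi)\mathbf n\mathbf n^T\end{pmatrix},\tag{1}$$

where $\kappa=Cr_0$ and $C$ is the inverse decay length. The hopping cutoff lies between the first and second neighbour shells, so only first neighbours are coupled at weak disorder.

Atom $a$ is displaced by $\sigma\mathbf u_a$. The $\mathbf u_a$ are independent and identically distributed, with $|\mathbf u_a|\le1$, zero mean and covariance $M\neq0$. In Ref. [11] the modulus and both spherical angles are uniform, which gives

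$$M=\mathrm{diag}(1/12,\,1/12,\,1/6).\tag{2}$$

A *sample* is a periodically repeated supercell of $N\times N$ unit cells. If it is gapped, it has a Kane–Mele invariant $\nu\in\mathbb Z_2$ [13].

Let $H_0(\lambda)$ describe an inversion-symmetric crystal, and put $L=H_0(\lambda_0)-E_0$. We say that there is a *Dirac transition* at $(\lambda_0,E_0)$ if the following hold.

1. For $\mathbf k\ne0$, $L(\mathbf k)$ is invertible and $\|L(\mathbf k)^{-1}\|=O(1/|\mathbf k|)$.
2. The kernel of $L(0)$ consists of two Kramers doublets $v,c$ of opposite parity.
3. $\chi=\Lambda_v-\Lambda_c>0$, where subscripts denote expectation values.
4. The crystal is a trivial insulator just below $\lambda_0$.

By the parity criterion [14], the crystal has $\nu=1$ just above $\lambda_0$.

Expand $H=H_0(\lambda)+\sigma W_1+\sigma^2W_2+O(\sigma^3)$. Then $W_1=\sum_aY_a$, where $Y_a$ is linear in $\mathbf u_a$ and acts on the bonds of atom $a$. Define

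$$\Sigma=\mathbb E W_2-\sum_a\mathbb E\,[Y_aL^{-1}Y_a],\qquad \mu=\Sigma_c-\Sigma_v,\qquad \lambda_*(\sigma)=\lambda_0+\frac{\mu}{\chi}\sigma^2 .\tag{3}$$

The matrix elements of $L^{-1}$ are Brillouin-zone integrals, which converge absolutely by condition 1.

**Proposition 1.** *At a Dirac transition there is $\delta_0>0$ such that the following holds for every $\epsilon>0$ and all sufficiently small $\sigma$. Let*

$$\epsilon\sigma^2\le|\lambda-\lambda_*|\le\delta_0,\qquad \sigma^{-2}\le N\le e^{\sigma^{-1/9}}.$$

*With probability at least $1-e^{-\sigma^{-1/9}}$, the sample has a gap of at least $\mathrm{const}\,|\lambda-\lambda_*|$ at the filling of the crystal, with $\nu=0$ if $\lambda<\lambda_*$ and $\nu=1$ if $\lambda>\lambda_*$.*

This is the effective-medium principle of Refs. [2,4,5]. Appendix B proves it in the form needed here. It reduces the problem to the sign of $\mu$.

## III. Results

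### A. The $\beta$ crystal

Consider the buckled honeycomb lattice, whose bonds $\mathbf n_b$, $b=1,2,3$, make an angle $0<\theta<\pi/2$ with the $z$ axis. Apply the orbital parity $\Pi=\mathrm{diag}(1,-1,-1,-1)$ on one sublattice. The hopping in either direction along bond $b$ becomes the real symmetric matrix $S_b=T(\mathbf n_b)\Pi$. Write

$$H_0-E=A+K,\qquad A=h-E,\qquad (K\phi)_i=\sum_{b=ij}S_b\phi_j,\qquad S=\sum_bS_b .$$

At $\Gamma$ the even and odd states have the $8\times8$ Hamiltonians $h+S$ and $h-S$. The nonzero entries of $S$ are

$$S_{ss}=3V_{ss},\qquad S_{sz}=S_{zs}=-3V_{sp}\cos\theta,\qquad S_{zz}=-t_z,\qquad S_{xx}=S_{yy}=-t_\parallel,$$

where $t_z=3V_\pi+3(V_\sigma-V_\pi)\cos^2\theta$ and $t_\parallel=3V_\pi+\frac32(V_\sigma-V_\pi)\sin^2\theta$.

We assume

$$V_{ss}<0,\qquad V_\pi<0<V_\sigma,\qquad V_{sp}^2>|V_{ss}|V_\sigma,\qquad t_\parallel>0.\tag{4}$$

Each $S_b$ is then invertible, with one negative eigenvalue per spin. The $(s,z)$ block of $S$ is three times that of $S_b$ and has a negative diagonal entry, so it has one eigenvalue of each sign. Thus $S$ is invertible too. If $n_-$ counts negative eigenvalues, including spin,

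$$n_-(S)=6=\sum_bn_-(S_b).\tag{5}$$

Let $E_v(\lambda)$ be the highest doublet of $h+S$, and $E_c(\lambda)$ the second lowest doublet of $h-S$. Let $v,c$ be the corresponding normalized eigenvectors. We call the crystal *regular* if (4) holds and the two levels meet at some $(\lambda_0,E_0)$, with $\lambda_0>0$, where:

- the $s$ level is deep, $\varepsilon_s-3V_{ss}<E_0$;
- each level is a single doublet, and $\chi>0$;
- the $2\times2$ matrix $v^\dagger S_1c$ between the doublets is nonzero.

These conditions are open. Appendix A verifies them for Bi.

As in the Weaire–Thorpe model [15,16], we control the spectrum by an estimate on a single atom. It rests on a standard consequence of Sylvester's law of inertia.

**Lemma 1.** *Let $Q_a$ and $Q=\sum_aQ_a$ be invertible Hermitian matrices with $n_-(Q)=\sum_an_-(Q_a)$. For vectors $r_a$ with sum $r$,*

$$\sum_ar_a^\dagger Q_a^{-1}r_a\ge r^\dagger Q^{-1}r .$$

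*Equality requires $Q_a^{-1}r_a=Q^{-1}r$ for every $a$.*

*Proof.* The form $\bigoplus_aQ_a$ restricts to $Q$ on the diagonal subspace, which therefore accounts for all its negative directions. Hence the form is positive definite on the complement $\{z:\sum_aQ_az_a=0\}$, which is orthogonal to the diagonal with respect to the form. Evaluate it on $z_a=Q_a^{-1}r_a-Q^{-1}r$. ∎

**Lemma 2.** *A regular crystal has a Dirac transition at $(\lambda_0,E_0)$. At that point, for all vectors $\phi,r_b\in\mathbb C^8$,*

$$\sum_br_b=\pm A\phi\quad\Longrightarrow\quad\sum_br_b^\dagger S_b^{-1}r_b\ge\phi^\dagger S\phi .\tag{6}$$

*Proof.* First take $\lambda$ slightly below $\lambda_0$ and $E_v<E<E_c$. Then

$$P=-(A+S)>0,\qquad P+2S=-(A-S)\ \text{is invertible with }n_-=6.\tag{7}$$

Apply Lemma 1 to the matrices $P,2S$ and the vectors $P\phi,-P\phi$. This gives

$$AS^{-1}A-S=PS^{-1}P+2P>0 .$$

By (5), Lemma 1 also gives $\sum_br_b^\dagger S_b^{-1}r_b\ge\phi^\dagger AS^{-1}A\phi$. This proves (6) under (7), strictly when $\phi\ne0$. By continuity (6) holds at $(\lambda_0,E_0)$, where equality forces $S_b^{-1}r_b$ to be independent of $b$.

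Suppose a Bloch state solves $(A+K)\phi=0$. Apply (6) at each atom $i$ with $r_b=S_b\phi_j$. Summed over a unit cell, both sides equal $\sum_i\phi_i^\dagger S\phi_i$, so equality holds at each atom. Under (7) this forces $\phi=0$, and $E$ lies in a gap. At the transition it forces equal amplitudes on the three neighbours of each atom, so a nonzero solution has $\mathbf k=0$.

To prove triviality, note that the second condition in (7) says that the Schur complement of the negative $s$ block of $A-S$ is positive. Both conditions are therefore matrix inequalities affine in $\lambda$. Their spin averages are the same inequalities at $\lambda=0$, so they hold on all of $[0,\lambda]$. The SOC can be switched off without closing the gap, and $\nu=0$.

Finally, time reversal makes the matrices $q_b=v^\dagger S_bc$ quaternions. They have equal nonzero modulus by threefold symmetry. Their sum $v^\dagger Sc$ vanishes because $Av=-Sv$ and $Ac=Sc$. They thus form an equilateral triangle, and the $\mathbf k\cdot\mathbf p$ coupling $\sum_b(\mathbf k\cdot\mathbf n_b)q_b$ has modulus proportional to $|\mathbf k|$. This gives $\|L(\mathbf k)^{-1}\|=O(1/|\mathbf k|)$. ∎

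### B. The amorphous monolayer

From now on $A$ is evaluated at the transition. Set

$$L_v=A+K,\qquad L_c=-A+K,\qquad B_v=A-S,\qquad B_c=-A-S .$$

Any field $f_b$ on bonds defines a source $f_i=\sum_{b\ni i}f_b$ on atoms. Displacing one atom by $\mathbf u$ produces, for $w=v,c$, the field

$$f^w_b=-(\mathbf u\cdot\nabla)S_b\,w$$

on its three bonds. The gradient acts on the bond vector, and the overall sign, which depends on the sublattice, is immaterial.

The odd state alternates in sign between the sublattices. Removing this sign turns $L$ into $A-K=-L_c$. Since each bond vector has covariance $2\sigma^2M$, Eq. (3) becomes

$$\mu=\sum_{w=v,c}\Big[\mathbb E\langle f^w,L_w^{-1}f^w\rangle-\sum_bw^\dagger(\nabla\cdot M\nabla)S_b\,w\Big].\tag{8}$$

The operators $L_w$ have spectrum on both sides of zero, so the usual variational principles for positive operators do not apply. Inequality (6) takes the place of positivity.

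**Proposition 2 (variational bound).** *Consider a regular crystal. Let $f_b$ and $\zeta_b$ be finitely supported bond fields, and put $Z_i=\sum_{b\ni i}\zeta_b$. For $w=v,c$,*

$$\langle f,L_w^{-1}f\rangle\le\sum_b(f_b-B_w\zeta_b)^\dagger S_b^{-1}(f_b-B_w\zeta_b)+\sum_iZ_i^\dagger B_wZ_i .\tag{9}$$

*Proof.* By Parseval's identity it suffices to treat each Bloch component $\mathbf k\neq0$, with sums over one unit cell. Write $B=B_w$, $\phi=L_w^{-1}f$ and $\rho_b=f_b-B\zeta_b$. For the bond $b=ij$ define

$$r_{ib}=S_b(\phi_j+Z_i)-\rho_b .$$

Then

$$\sum_{b\ni i}r_{ib}=(K\phi-f)_i+(S+B)Z_i=\mp A(\phi_i-Z_i).$$

Apply (6) at each atom and add:

$$\begin{aligned}0&\le\sum_i\sum_{b\ni i}r_{ib}^\dagger S_b^{-1}r_{ib}-\langle\phi-Z,S(\phi-Z)\rangle\\&=2\,\mathrm{Re}\langle Z,(K+S)\phi\rangle-2\,\mathrm{Re}\langle\phi+Z,f-BZ\rangle+2\sum_b\rho_b^\dagger S_b^{-1}\rho_b\\&=2\Big[\langle Z,BZ\rangle+\sum_b\rho_b^\dagger S_b^{-1}\rho_b-\langle\phi,f\rangle\Big].\end{aligned}$$

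The last line uses $(K+S+B)\phi=f$. ∎

No momentum integral remains on the right of (9). Any trial field on the three bonds of one atom gives an upper bound on $\mu$.

**Theorem 1.** *For every regular crystal there is $\kappa_*$ such that $\mu<0$ for all $\kappa>\kappa_*$ and all displacement laws. Weak amorphization then lowers the critical SOC.*

*Proof.* By (1) and (8), $\mu=\mu_2\kappa^2+\mu_1\kappa+\mu_0$, with $\mu_0,\mu_1=O(\mathrm{tr}\,M)$. Put $\xi_b=\mathbf n_b\cdot\mathbf u$. The leading coefficient is

$$\mu_2=\sum_w\mathbb E\Big[\langle f,L_w^{-1}f\rangle-\sum_b\xi_b^2\,w^\dagger S_bw\Big],\qquad f_b=\xi_bS_bw .$$

Choose $\zeta_b=t\,\xi_bB_ww$ in (9). The term of order $t^0$ is $\sum_b\xi_b^2w^\dagger S_bw$, which cancels the Debye–Waller term exactly. Since $B_ww=-2Sw$, what remains is

$$\mu_2\le\Big[-8t\big(|Sv|^2+|Sc|^2\big)+O(t^2)\Big]\sum_b\mathbf n_b\cdot M\mathbf n_b .$$

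The matrix $S$ is invertible, and the three bonds span $\mathbb R^3$. A small fixed $t>0$ therefore gives $\mu_2\le-\mathrm{const}\,\mathrm{tr}\,M$, with a positive constant that depends only on the crystal. ∎

Thus, under (4), the scattering caused by bond stretching always favours the topological phase by more than the accompanying change of the mean hopping can oppose. At the decay length of Ref. [11] bond rotations also matter, and we include them with explicit trial fields.

**Theorem 2.** *Take the Bi parameters of Refs. [11,12], with $\cos\theta=0.57$ and $\kappa=3.04$. The crystal is regular, with $\lambda_0\approx1.113$ eV. For every displacement law,*

$$\lambda_*(\sigma)\le\lambda_0-\big[8.5\,(M_{xx}+M_{yy})+10.7\,M_{zz}\big]\sigma^2\ \mathrm{eV}.\tag{10}$$

*For the law (2) this gives $\lambda_*(\sigma)\le\lambda_0-3.2\,\sigma^2$ eV.*

The proof is the evaluation of (9) in Appendix A.

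For example, take the law (2) and $\lambda=\lambda_0-3\sigma^2$ eV, with $\sigma$ small. The crystal is trivial by Lemma 2. By Proposition 1, the displaced sample is a gapped quantum spin Hall insulator with probability at least $1-e^{-\sigma^{-1/9}}$.

### C. A Slater–Koster insulator with the opposite shift

Consider a square lattice with orbitals $s,p_x,p_y$, the hoppings (1), and

$$V_{ss}=-1,\quad V_{sp}=1,\quad V_\sigma=3\eta,\quad V_\pi=-\eta,\quad\varepsilon_s=4,\quad\varepsilon_p=-\tfrac12-4\eta .$$

For $\eta>0$ all four SK integrals have their usual signs.

**Theorem 3.** *Fix a displacement law with $M_{xx}+M_{yy}>0$, such as (2). For sufficiently small $\eta>0$, this model has a Dirac transition at $(\lambda_0,E_0)=(3/2,0)$, and $\mu>0$ for every $\kappa\ge0$.*

*Proof.* The two spin blocks are related by time reversal. Put

$$g=2-\cos k_x-\cos k_y,\qquad d=\cos k_x-\cos k_y,\qquad \varsigma=\sin^2k_x+\sin^2k_y .$$

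In the basis $s,p_+,p_-$ the spin-up block has

$$L_{ss}=2g,\quad L_{++}=-2\eta g,\quad L_{--}=-1-2\eta g,\quad L_{+-}=4\eta d,\quad|L_{s\pm}|^2=2\varsigma .$$

Since $|d|\le g$,

$$\det L=(4\eta g^2+2\varsigma)(1+O(\eta)).$$

The $++$ cofactor is $-2g+O(\eta g+\varsigma)$, and all other cofactors are $O(\eta g+\sqrt\varsigma)$. Conditions 1–3 follow, with $c=s$, $v=p_+$ and $\chi=1/3$.

Just below $\lambda_0$, at midgap, the $s$ block is positive and the $p$ block is negative. Hence $V_{sp}$ can be removed without closing the gap, and condition 4 holds.

The integral of $(\eta g+\sqrt\varsigma)/\det L$ is bounded uniformly in $\eta$. All sources are $O(1+\kappa)$ and the Debye–Waller terms are $O(1+\kappa^2)$. Therefore

$$\Sigma_w=\mathbb E\int\frac{d^2k}{(2\pi)^2}\,\frac{2g\,|f^w_+(\mathbf k)|^2}{\det L}+O(1+\kappa^2),\tag{11}$$

where $f^w_+$ is the $p_+$ component of the source created by one displaced atom.

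For $w=v$ this component comes from $pp$ hopping, so the integral is $O\big((1+\kappa^2)\eta^2\ln\eta^{-1}\big)$.

For $w=c$ the $p$ part of the source is

$$\sum_{\mathbf e=\pm\hat x,\pm\hat y}(1-e^{-i\mathbf k\cdot\mathbf e})\big[1-(1+\kappa)\mathbf e\mathbf e^T\big]\mathbf u_\parallel .$$

It equals $4(-\kappa u_x,u_y)$ at $(\pi,0)$ and $4(u_x,-\kappa u_y)$ at $(0,\pi)$. The two values of $|f_+^c|^2$ add up to $8(1+\kappa^2)(u_x^2+u_y^2)$. At a small distance $q$ from either point, $\det L$ is of order $\eta+q^2$, and $|f^c_+|^2$ changes by $O((1+\kappa^2)q)$. The integrand of (11) is nonnegative, so

$$\mu\ge(1+\kappa^2)\big[a_1(M_{xx}+M_{yy})\ln\eta^{-1}-a_2\big],$$

with $a_1,a_2>0$ independent of $\eta$ and $\kappa$. ∎

By Proposition 1, weak amorphization leaves the trivial side of this transition trivial. It destroys the quantum spin Hall state in a window of width proportional to $\sigma^2$ above $\lambda_0$. This disproves the general conjecture of Ref. [11], with the displacement and hopping laws used there.

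## IV. Conclusions

The amorphization-induced transition of the Bi–Sb monolayer can be traced to the signature of its bond matrices. Condition (5) gives an inequality on one atom, and that inequality gives a variational bound on the disorder self-energy. For Bi, in-plane and out-of-plane displacements each lower the critical SOC, so the direction of the transition does not depend on the displacement law. The same direction holds for every regular $\beta$ crystal with sufficiently steep hoppings. It fails for some other SK models, where fluctuations of the $sp$ hybridization favour the trivial phase.

The results are asymptotic in $\sigma$, and we have not estimated how small $\sigma$ must be. They do not cover displacements large enough to bring further neighbours inside the cutoff, or the metal reported at strong disorder in Ref. [11]. In an infinite random sample rare regions are expected to fill the gap [5], and we make no claim about localization there.

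## Appendix A: Slater–Koster parameters and proof of Theorem 2

In eV, the Bi parameters [11,12] are

$$\varepsilon_s-\varepsilon_p=-10.42,\quad V_{ss}=-0.608,\quad V_{sp}=1.32,\quad V_\sigma=1.854,\quad V_\pi=-0.6 .$$

We set $\varepsilon_p=0$. The preprint of Ref. [11] does not list its lattice constants. We use the bismuthene bond length $3.04$ Å and buckling $1.73$ Å [17], with their ratio rounded to $\cos\theta=0.57$, and we read its $C=1$ in Å$^{-1}$. Then

$$t_z=0.59191,\qquad t_\parallel=0.68504,\qquad g_0=3V_{sp}\cos\theta=2.2572,$$

and (4) holds.

**The doublets.** Represent a Kramers pair by four quaternions $\psi=(\psi_s,\psi_x,\psi_y,\psi_z)$, with units $\mathsf i,\mathsf j,\mathsf k=-i\tau_x,-i\tau_y,-i\tau_z$. Put $\omega=\mathsf i\psi_x+\mathsf j\psi_y+\mathsf k\psi_z$. Then

$$(\mathbf l\cdot\boldsymbol\tau)\psi=(0,\ \psi_x+\mathsf i\omega,\ \psi_y+\mathsf j\omega,\ \psi_z+\mathsf k\omega).$$

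Take $w=(\gamma\mathsf k,\beta\mathsf i,\beta\mathsf j,\alpha\mathsf k)$ and $\ell=\lambda/3$. The equation $(h\pm S)w=Ew$ becomes

$$\gamma=\frac{\mp g_0\alpha}{E+10.42\pm1.824},\qquad\beta=\frac{-\ell\alpha}{E+\ell\pm t_\parallel},$$

$$E=\mp t_z+\frac{g_0^2}{E+10.42\pm1.824}+\frac{2\ell^2}{E+\ell\pm t_\parallel}.$$

The two equations have a common solution $\ell=0.37090$, $E_0=0.06696$, with the following eigenvectors.

| | $\gamma$ | $\beta$ | $\alpha$ |
|---|---|---|---|
| $v$ | −0.16387 | −0.29522 | 0.89378 |
| $c$ | 0.11039 | 0.63573 | 0.42368 |

The signs of the denominators show that $v$ is the highest and $c$ the middle of the three doublets of this form. The remaining doublet of $h\pm S$ lies at $\ell\mp t_\parallel$. Also $\Lambda_w=-(2\beta^2+4\alpha\beta)/3$, so $\chi=0.9223$, and $v^\dagger S_1c=0.719\,\mathsf j$. The crystal is therefore regular.

**Debye–Waller terms.** For a bond $\mathbf r$,

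$$w^\dagger T(\mathbf r)\Pi w=\Phi_w(\mathbf r)=e^{-\kappa(r-1)}F(z/r),$$

$$F(p)=V_{ss}\gamma^2-2V_{sp}\gamma\alpha p-V_\pi(\alpha^2+2\beta^2)-(V_\sigma-V_\pi)\big[\beta^2+(\alpha^2-\beta^2)p^2\big].$$

At $r=1$ and $p=\cos\theta$,

$$\nabla^2\Phi=(\kappa^2-2\kappa)F-2pF'+(1-p^2)F'',$$

$$\partial_z^2\Phi=[\kappa^2p^2-\kappa(1-p^2)]F-(2\kappa+3)p(1-p^2)F'+(1-p^2)^2F''.$$

| | $F$ | $F'$ | $F''$ | $(\partial_x^2+\partial_y^2)\Phi$ | $\partial_z^2\Phi$ |
|---|---|---|---|---|---|
| $v$ | 0.0067 | −1.6043 | −3.4929 | −4.528 | 4.020 |
| $c$ | −0.2978 | 0.5050 | 1.1026 | 0.772 | −1.545 |

**Sources.** On bond 1 use the components $(s,n,t,y)$, where $\mathbf n=(\sin\theta,0,\cos\theta)$ and $\mathbf t=(-\cos\theta,0,\sin\theta)$. Let $\Delta=V_\sigma-V_\pi$ and $q=V_{sp}w_s+\Delta w_n$. Unit displacements give

$$f^{(n)}=\kappa S_1w,\qquad f^{(t)}=(V_{sp}w_t,\Delta w_t,q,0),\qquad f^{(y)}=(V_{sp}w_y,\Delta w_y,0,q),$$

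$$f^{(x)}=\sin\theta\,f^{(n)}-\cos\theta\,f^{(t)},\qquad f^{(z)}=\cos\theta\,f^{(n)}+\sin\theta\,f^{(t)} .$$

In these components,

$$\rho^\dagger S_1^{-1}\rho=\frac{|\rho_s-0.71197\rho_n|^2}{0.33181}-\frac{|\rho_n|^2}{1.854}+\frac{|\rho_t|^2+|\rho_y|^2}{0.6}.$$

In the components $(s,x,y,z)$, with $\omega$ formed from $\zeta$,

$$B_v\zeta=\begin{pmatrix}-8.6630\zeta_s+g_0\zeta_z\\0.9890\zeta_x+\ell\,\mathsf i\omega\\0.9890\zeta_y+\ell\,\mathsf j\omega\\g_0\zeta_s+0.8959\zeta_z+\ell\,\mathsf k\omega\end{pmatrix},\qquad B_c\zeta=\begin{pmatrix}12.3110\zeta_s+g_0\zeta_z\\0.3811\zeta_x-\ell\,\mathsf i\omega\\0.3811\zeta_y-\ell\,\mathsf j\omega\\g_0\zeta_s+0.2880\zeta_z-\ell\,\mathsf k\omega\end{pmatrix}.$$

**Trial fields.** We choose the following vectors on bond 1, labelled by the doublet and the direction of displacement.

| | $\zeta_s$ | $\zeta_x$ | $\zeta_y$ | $\zeta_z$ | $\zeta^\dagger B\zeta$ |
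|---|---|---|---|---|---|
| $v,x$ | 0.02i+0.14k | −0.35i | −0.35j | 0.7k | 0.950 |
| $v,y$ | 0.015−0.015j | 0 | −0.2i+0.5k | 0 | 0.175 |
| $v,z$ | −0.10i+0.11k | −0.2i−0.6k | 0 | −0.6i+0.2k | 0.933 |
| $c,x$ | 0.06i+0.05k | 1.6i+0.3k | 0.4j | 0 | 2.663 |
| $c,y$ | −0.01−0.05j | 0 | i+0.25k | 0 | 0.831 |
| $c,z$ | 0.035i−0.035k | −k | 0.4j | 0 | 0.902 |

The residuals $\rho=f-B\zeta$ are as follows.

| | $\rho_s$ | $\rho_n$ | $\rho_t$ | $\rho_y$ | $\rho^\dagger S_1^{-1}\rho$ |
|---|---|---|---|---|---|
| $v,x$ | 0.846i−2.351k | 1.147i−3.384k | 0.357i−0.264k | −0.096j | −6.528 |
| $v,y$ | 0.130−0.520j | 0.175−0.750j | −0.073−0.167j | −0.472i+0.725k | 0.982 |
| $v,z$ | 1.225i+0.305k | 1.716i+0.463k | 0.200i+0.924k | −0.307j | −0.057 |
| $c,x$ | −2.188i−1.841k | −3.036i−2.642k | −0.523i−0.473k | 0.111+0.059j | −7.875 |
| $c,y$ | 0.123+1.455j | 0.148+1.982j | 0.376−0.042j | 0.530i+0.550k | −0.913 |
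| $c,z$ | −2.019i+0.140k | −2.787i+0.252k | 0.391i+0.483k | −0.371+0.360j | −3.126 |

Extend $\zeta_1(\mathbf u)$ linearly in $\mathbf u$. Let $R$ be the rotation by $2\pi/3$ about $z$, and let $\mathcal R$ apply it to both the orbital index and the quaternion units. Then $\mathcal R$ fixes $w$, commutes with $B_w$ and permutes the $S_b$. Set

$$\zeta_{1+m}(\mathbf u)=\mathcal R^m\zeta_1(R^{-m}\mathbf u).$$

The sources obey the same rule. At each neighbour $Z=\zeta_b$. At the displaced atom $Z=\sum_b\zeta_b$, with these values.

| | $(Z_s,Z_x,Z_y,Z_z)$ | $Z^\dagger BZ$ |
|---|---|---|
| $v,x$ | (0.0075i, 0.15i+0.75k, −0.15j, 0) | 0.392 |
| $c,x$ | (0.015i, 0.15i+0.825k, −0.15j, 0) | 0.532 |
| $v,z$ | (0.33k, −0.3i, −0.3j, 0.6k) | 0.451 |
| $c,z$ | (−0.105k, 0.6i, 0.6j, 0) | 0.944 |

Threefold symmetry gives $\mu=\mu_\parallel(M_{xx}+M_{yy})+\mu_zM_{zz}$. For $\mathbf u=\hat x$, the sum over bonds is $3/2$ times the sum of the $x$ and $y$ rows. For $\mathbf u=\hat z$, it is three times the $z$ row. Equations (8) and (9) give

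$$\mu_\parallel\le\tfrac32(-9.71+3.76)+0.92<-7.9,\qquad \mu_z\le3(-1.35-2.47)+1.40<-9.9 .$$

The middle expressions have rounding errors below $0.05$, which the final inequalities absorb. Dividing by $\chi$ gives (10). ∎

## Appendix B: Proof of Proposition 1

We remove the first-order disorder by a finite-range transformation of Schrieffer–Wolff type and bound the remainder. Choose units with $\|L\|\le1$ and put $\delta=|\lambda-\lambda_*|$. Constants in Steps 2–5 may depend on $\epsilon$.

**Step 1: the reference crystal.** The operator $\Sigma$ is periodic and of finite range, and it respects time reversal and inversion. Its compression to $\ker L(0)$ is therefore $\mathrm{diag}(\Sigma_v,\Sigma_c)$. By (3) there is a number $e$ such that

$$\mathcal N=\Sigma+(\mu/\chi)\Lambda-e$$

compresses to zero. Define

$$L_\delta=L+(\lambda-\lambda_*)\big[\Lambda-\tfrac12(\Lambda_v+\Lambda_c)\big].$$

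Up to a constant, this is the crystal at coupling $\lambda_0+\lambda-\lambda_*$. For a suitable deterministic $E$,

$$H-E=L_\delta+\sigma W_1+\sigma^2(W_2-\Sigma+\mathcal N)+O(\sigma^3).$$

Let $D=(|L|+\delta)^{1/2}$ and $\|X\|_*=\|D^{-1}XD^{-1}\|$, so that $\|X\|_*\le\|X\|/\delta$.

In a small fixed neighbourhood of $\Gamma$, separate the four Dirac bands of $L$ from the rest. On those bands, $L_\delta$ is a velocity term plus a mass term, up to $O(k^2+\delta k)$. The two terms anticommute by parity, so the singular values are $\gtrsim k+\delta$. In $D^{-1}L_\delta D^{-1}$ the off-diagonal blocks are $O(\delta^{1/2})$. The remaining block, and the whole matrix away from $\Gamma$, equal $\mathrm{sgn}\,L+O(\delta)$. For small $\delta_0$ it follows that

$$\|DL_\delta^{-1}D\|\le C_0 .\tag{B1}$$

The Dirac block of $\mathcal N$ is $O(k)$, so the same decomposition gives $\sigma^2\|\mathcal N\|_*\lesssim\sigma^2\delta^{-1/2}\lesssim\sigma$.

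**Step 2: the transformation.** Put

$$n=\lceil\sigma^{-1/4}\rceil,\qquad\Omega=(1-L^2)^n,\qquad G_n=(1-\Omega)/L,\qquad U=1-\sigma G_nW_1 .$$

The operator $G_n$ is a polynomial in $L$, of range $O(n)$ and norm at most $\sqrt n$. Expanding gives $U^\dagger(H-E)U=L_\delta+X$, where

$$X=\sigma\Omega W_1\Omega-\sigma(1-\Omega)W_1(1-\Omega)+\sigma^2\big(W_2-W_1G_{2n}W_1-\Sigma+\mathcal N\big)+O(\delta\sigma\sqrt n+\sigma^3n).$$

**Step 3: deterministic terms.** The last term has $*$-norm $O(\sigma n)$. The second has $*$-norm $O(\sigma\sqrt n)$, because $\|(1-\Omega)D^{-1}\|^2\le\sqrt n$.

By independence, and because $n\ll N$,

$$\mathbb E(W_2-W_1G_{2n}W_1)-\Sigma=\sum_a\mathbb E\big[Y_a(L^{-1}-G_{2n})Y_a\big].$$

Condition 1 gives $\|\Omega(\mathbf k)\|\le e^{-a_0nk^2}$ for some $a_0>0$. The norm of this difference is therefore $\lesssim\int e^{-a_0nk^2}d^2k/k\lesssim n^{-1/2}$. Its contribution to $\|X\|_*$ is also $O(n^{-1/2})$.

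**Step 4: fluctuations.** We use the matrix Hoeffding inequality (Ref. [18], Theorem 1.3). If the $d\times d$ Hermitian matrices $J_a$ are independent and centred, and $J_a^2\le Q_a$ with $Q_a$ deterministic, then

$$\mathbb P\Big(\Big\|\sum_aJ_a\Big\|\ge t\Big)\le2d\,e^{-t^2/8\mathcal V},\qquad\mathcal V=\Big\|\sum_aQ_a\Big\| .$$

Fix a Bloch momentum of the supercell, so that $d=O(N^2)$. Suppose $J_a=\mathcal FR_a\mathcal F$, with Hermitian factors and with $R_a$ supported on a region whose projector is $1_a$. Then

$$J_a^2\le\|R_a\|^2\;\mathrm{tr}(1_a\mathcal F^2)\;\mathcal F1_a\mathcal F .\tag{B2}$$

The traces are controlled by sums over the momentum grid. For $m\ge0$,

$$\frac1{N^2}\sum_{\mathbf k}\frac{e^{-a_0mk^2}}{k+\delta}\lesssim\frac1{\sqrt{1+m}}+\frac1{N^2\delta}.\tag{B3}$$

The second term accounts for the grid points nearest to $\Gamma$ and is $O(\sigma^2)$.

For $\sigma\Omega W_1\Omega$, take $\mathcal F=\Omega D^{-1}$ and $R_a=\sigma Y_a$. Equations (B2) and (B3) give

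$$\mathcal V\lesssim\sigma^2n^{-1/2}/\delta\lesssim\sigma^{1/8}.$$

The centred part of $\sigma^2(W_2-W_1G_{2n}W_1)$ is a sum of Hermitian terms $R_a$ of norm $O(\sigma^2\sqrt n)$. Each is supported in a ball of radius $O(n)$ around atom $a$ and depends only on the displacements there. Divide the atoms into $O(n^2)$ classes, so that the balls within each class are disjoint. With $\mathcal F=D^{-1}$, each class has

$$\mathcal V\lesssim\sigma^4n^3/\delta\lesssim\sigma^2n^3 .$$

A deviation of order $n^{-2}$ in a given class thus has probability at most $2d\exp(-\mathrm{const}\,\sigma^{-1/4})$.

Together with Step 3, these estimates give

$$\|X\|_*\le\frac1{2C_0}\tag{B4}$$

outside an event of probability $O(N^2)\exp(-\mathrm{const}\,\sigma^{-1/8})$.

**Step 5: all momenta and the invariant.** By (B1) and (B4),

$$\|(L_\delta+sX)^{-1}\|\le2C_0/\delta\qquad(0\le s\le1).$$

Distribute the Bloch phases over the bonds. Then $L_\delta$ and $X$ have bounded derivatives in the supercell momentum, because the derivative of $U$ is $O(\sigma n^2)$. The supercell zone has diameter $O(1/N)=O(\delta)$. It is therefore enough to impose (B4) at a bounded number of momenta to obtain $\|(L_\delta+sX)^{-1}\|\le4C_0/\delta$ throughout the zone. For $N\le e^{\sigma^{-1/9}}$ and small $\sigma$, the total probability of failure is below $e^{-\sigma^{-1/9}}$.

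Finally, $U_s=1-s\sigma G_nW_1$ stays close to the identity for $0\le s\le1$. Hence $H-E$ has a gap $\gtrsim\delta$. The paths $U_s^\dagger(H-E)U_s$ and $L_\delta+sX$ connect it to $L_\delta$ through gapped, periodic, time-reversal-invariant Hamiltonians. The filling and $\nu$ are constant along these paths, and $\nu$ does not depend on the choice of unit cell. The crystal $L_\delta$ has $\nu=0$ for $\lambda<\lambda_*$ and $\nu=1$ for $\lambda>\lambda_*$. ∎
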